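\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rg}{\operatorname{rk}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lema}[defi]{Lemma}
\newtheorem{teo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem*{teo*}{Theorem}

\title[Stable Ulrich bundles from two matrices]{Stable Ulrich bundles on cubic surfaces from two matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
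We give a short proof of the theorem of Casanellas and Hartshorne that, on a nonsingular cubic surface and for each $r\geq 2$, the stable Ulrich bundles of rank $r$ with $c_1=rH$ have a nonempty, smooth, irreducible moduli space of dimension $r^2+1$. We write down a bundle of each rank from a diagonal matrix and a cyclic permutation matrix, and check its stability on two twisted cubic curves. The proof is valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Among the vector bundles without intermediate cohomology on a projective variety, the Ulrich bundles are those whose graded module has as many generators as its rank allows. Direct sums and extensions give Ulrich bundles of large rank as soon as there is one, but such bundles are never stable. To produce stable ones of large rank is harder.

For a nonsingular cubic surface $X$ with hyperplane class $H$, the existence of stable Ulrich bundles of every rank $r\geq2$ with $c_1=rH$ is the main result of Casanellas and Hartshorne \cite[5.7]{CH1}. Their first argument rests on the minimal free resolution of a general set of points on $X$ and on Atiyah's classification of bundles on an elliptic curve. Its stability step was questioned in \cite{MP}, and they gave a second proof in \cite{CH2}, which also covers other first Chern classes. That proof builds simple Ulrich bundles by induction on the rank, constructs a modular family of simple bundles, and shows that the non-stable members form a family of smaller dimension. It is the simplest earlier proof that we know, and its method has become the usual one (see for instance \cite{CFK}). There is also a general existence theory for semistable sheaves on del Pezzo surfaces \cite{LZ}.

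The work closest to ours is that of Mir\'o-Roig and Pons-Llopis \cite{MP}. In characteristic zero, they obtain Ulrich bundles on del Pezzo surfaces by pulling back the kernel of a general map $\OO_{\PP^2}(1)^{2r}\to\OO_{\PP^2}(2)^r$. Using theorems of Eisenbud--Hirschowitz, Kac and Dr\'ezet--Le Potier, they prove that these bundles are simple, $\mu$-semistable for $H$, and $\mu$-stable for the polarizations $H+n\Gamma$ with $n\gg0$, where $\Gamma$ is the pull-back of a line. This does not give stability for $H$.

We use bundles of the same shape, with the particular map
$$(x-Az,\ y-Bz),$$
where $A$ and $B$ are constant $r\times r$ matrices, and we prove stability for $H$ directly. The point is that $2H$ is the sum of $\Gamma$ and a second twisted cubic $\Gamma'$. If the kernel is trivial on both curves, a destabilizing subsheaf has to be trivial on both as well, and it then yields a subspace invariant under $A$ and $B$. Triviality on $\Gamma$ is automatic, and triviality on $\Gamma'$ is arranged by multiplying $A$ and $B$ by a scalar. Thus the existence proof needs no induction, no deformation theory, no count of parameters and no existence theorem for stable bundles on the plane. Adding the standard arguments about the moduli space, we recover the whole theorem (see \ref{mainteo}).

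\begin{teo*}
Let $X\subset\PP^3$ be a nonsingular cubic surface over an algebraically closed field, and let $r\geq2$. There exist $\mu$-stable Ulrich bundles of rank $r$ on $X$ with $c_1=rH$ and $c_2=\frac12(3r^2-r)$. The stable Ulrich bundles with these invariants are all $\mu$-stable, and their locus in the moduli space $M^s_X(r;c_1,c_2)$ is open, smooth and irreducible of dimension $r^2+1$.
\end{teo*}

Several ingredients are borrowed. The study of bundles on $\PP^2$ through the multiplication maps on $H^1$ and their commutator goes back to Barth \cite{Barth} and Hulek \cite{Hulek}. A diagonal and a cyclic matrix are used to get an invertible commutator in \cite[\S3]{Ott}. Restriction to rational curves is a familiar test for semistability, applied to Steiner bundles in \cite{Hui}. What we believe to be new is the proof of stability for $H$ in \ref{criterion} and \ref{explicit}.

Section 2 collects known facts about Ulrich bundles, with proofs. The bundles are constructed in section 3 and shown to be stable in section 4. Section 5 treats the moduli space, and there we follow \cite{CH1} and \cite{CH2}. No result of those two papers is assumed.

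\section{Generalities on Ulrich bundles}

In all that follows $X\subset\PP^3$ is a nonsingular cubic surface over an algebraically closed field $k$, with homogeneous coordinate ring $R$ and hyperplane class $H$. We write $\EE(m)$ for $\EE(mH)$, so that $\omega_X=\OO_X(-1)$. The degree of $\EE$ is $c_1(\EE).H$ and its slope is $\deg\EE/\rg\EE$. As in \cite{HL}, \emph{stable} refers to the reduced Hilbert polynomial and \emph{$\mu$-stable} to the slope; $\mu$-stable implies stable. A sheaf is \emph{acyclic} if all its cohomology groups vanish, including $H^0$.

\begin{defi}\label{defulrich}
A vector bundle $\EE$ of rank $r$ on $X$ is \emph{ACM} if $H^1(\EE(m))=0$ for all $m\in\ZZ$, and \emph{orientable} if $c_1(\EE)\in\ZZ H$. We call it \emph{Ulrich} if
\begin{itemize}
\item[a)] it is ACM and the minimal number of generators of the $R$-module $H^0_*(\EE)=\bigoplus_m H^0(\EE(m))$ is $3r$, and
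\item[b)] it is globally generated and $H^0(\EE(-1))=0$.
\end{itemize}
\end{defi}

This is the convention of \cite{CH2}. In \cite{CH1} only a) is required, and b) is stated as a separate hypothesis. By Corollary \ref{chern} below, the two conventions agree for the Chern classes in the theorem.

Let $\rho:X\to\PP^2$ be the projection from a point outside $X$. It is finite and flat of degree 3. For a vector bundle $\EE$ of rank $r$, the bundle $\rho_*\EE$ has rank $3r$, and $H^i((\rho_*\EE)(m))=H^i(\EE(m))$ for all $i$ and $m$. By Riemann--Roch, the linear coefficient of their common Hilbert polynomial equals both $\deg\EE+\frac32r$ and $\deg\rho_*\EE+\frac92r$. Hence
\begin{equation}\label{degree}
\deg\rho_*\EE=\deg\EE-3\rg\EE .
\end{equation}

\begin{lema}[{cf. \cite[2.1]{ESW}}]\label{dictionary}
For a vector bundle $\EE$ of rank $r$ on $X$, these conditions are equivalent:
\begin{enumerate}
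\item[(i)] $\EE$ is Ulrich;
\item[(ii)] $\rho_*\EE\cong\OO_{\PP^2}^{3r}$;
\item[(iii)] $\EE(-1)$ and $\EE(-2)$ are acyclic.
\end{enumerate}
\end{lema}

\begin{proof}
Put $M=H^0_*(\EE)$ and let $S\subset R$ be the coordinate ring of $\PP^2$. If (ii) holds, then $\EE$ is ACM and $M$ is a free $S$-module on $3r$ generators of degree 0, which gives (i). Clearly (ii) also gives (iii).

(iii) $\Rightarrow$ (ii). The bundle $\rho_*\EE$ is $0$-regular, so it is globally generated and has no higher cohomology. Its Hilbert polynomial vanishes at $-1$ and $-2$, so it is $\frac{3r}{2}(m+1)(m+2)$. Thus $\rho_*\EE$ is a bundle of rank $3r$ generated by $3r$ sections, and is trivial.

(i) $\Rightarrow$ (ii). By Horrocks' splitting criterion $M$ is a free $S$-module of rank $3r$, with generators in degrees $\geq0$. The spaces $M/S_+M$ and $M/R_+M$ both have dimension $3r$, so $S_+M=R_+M$. In degree one this reads $S_1M_0=R_1M_0$, whence $SM_0=RM_0$. By global generation $RM_0$ agrees with $M$ in large degrees. So $SM_0$ has rank $3r$, and all the generators have degree 0.
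\end{proof}

\begin{cor}\label{chern}
An Ulrich bundle has slope $3$. The orientable Ulrich bundles of rank $r$ are exactly the ACM bundles of rank $r$ with $c_1=rH$ and $c_2=\frac12(3r^2-r)$. For such a bundle $\EE$, the twist $\EE(-1)$ has $c_1=0$ and $c_2=r$.
\end{cor}

\begin{proof}
The slope is given by \eqref{degree}, and it forces $c_1=rH$ in the orientable case. Now let $\EE$ be any ACM bundle of rank $r$ with $c_1=rH$. Then $\FF=\EE(-1)$ has $c_1(\FF)=0$ and $c_2(\FF)=c_2(\EE)-3\binom r2$, and Riemann--Roch gives $\chi(\FF)=\chi(\FF(-1))=r-c_2(\FF)$. Since $\FF$ and $\FF(-1)$ have no $H^1$, they are acyclic if and only if $c_2(\FF)=r$, that is, $c_2(\EE)=\frac12(3r^2-r)$.
\end{proof}

The next observation will be used on both $\PP^2$ and $\PP^1$.

\begin{lema}\label{trivial}
A locally free subsheaf $\NN$ of a trivial bundle on $\PP^n$ has degree $\leq0$. If its degree is $0$, then $\NN$ and the quotient are trivial bundles.
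\end{lema}

\begin{proof}
Let $s=\rg\NN$. Projection onto $s$ suitable factors gives an injection $\NN\to\OO^s$, whose determinant is a nonzero form of degree $-\deg\NN$. If $\deg\NN=0$, this injection is an isomorphism. The original inclusion is then given by a constant matrix, so its cokernel is trivial.
\end{proof}

\begin{prop}[{cf. \cite[2.9]{CH2}}]\label{semistable}
Every Ulrich bundle $\EE$ is $\mu$-semistable. If $\EE$ is not $\mu$-stable, then it is not stable, and there is an exact sequence of nonzero acyclic sheaves
\begin{equation}\label{destab}
0\lra\FF'\lra\EE(-1)\lra\FF''\lra0
\end{equation}
with $\FF'$ locally free of degree $0$ and $\FF''$ torsion-free.
\end{prop}

\begin{proof}
It is enough to test subsheaves $\EE'\subset\EE$ with $0<\rg\EE'<\rg\EE$ and torsion-free quotient $\EE''$. Such an $\EE'$ is reflexive, hence locally free. Lemma \ref{trivial} applied to $\rho_*\EE'\subset\rho_*\EE$, together with \eqref{degree}, gives $\deg\EE'\leq3\rg\EE'$. If equality holds, then $\rho_*\EE'$ and $\rho_*\EE''$ are trivial. In that case $\EE'$ has the same reduced Hilbert polynomial as $\EE$, and $\EE'(-1)$ and $\EE''(-1)$ are acyclic.
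\end{proof}

\section{Ulrich bundles from pairs of matrices}

Write $X$ as the blow-up $\pi:X\to\PP^2$ of six points, with exceptional curves $e_1,\dots,e_6$. Let $\Gamma$ be the preimage of a line missing the six points, so that $H\sim3\Gamma-\sum e_i$. The conics through five of the points give six skew lines $g_j\sim2\Gamma-\sum_{i\neq j}e_i$ on $X$, which are the exceptional curves of a second blow-down $X\to\PP^2$ \cite[V, 4.9 and 4.10]{AG}. Let $\Gamma'$ be the preimage of a general line under this second map. From $H\sim3\Gamma'-\sum g_j$ we get $\Gamma'\sim5\Gamma-2\sum e_i$. So we have two curves isomorphic to $\PP^1$ with
\begin{equation}\label{cubics}
\Gamma+\Gamma'\sim2H,\qquad \Gamma^2=1,\qquad \Gamma.\Gamma'=5 .
\end{equation}

Choose coordinates $x,y,z$ on the target of $\pi$ such that $\Gamma$ is defined by $z=0$ and $(0:0:1)\notin\pi(\Gamma')$. We regard $x,y,z$ as sections of $\OO_X(\Gamma)$. Then $x$ and $y$ have no common zero on $\Gamma$ or on $\Gamma'$. Recall also that $H^i(\OO_X(m\Gamma))=H^i(\OO_{\PP^2}(m))$ for all $i$ and $m$. In particular $\OO_X(-\Gamma)$ and $\OO_X(-2\Gamma)$ are acyclic.

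\begin{defi}
Let $V=k^r$ and $A,B\in\End V$. We denote by $\FF_{A,B}$ the kernel of the map
\begin{align*}
\varphi_{A,B}:(V\oplus V)\otimes\OO_X(\Gamma)&\lra V\otimes\OO_X(2\Gamma),\\
(u,v)&\longmapsto(x-Az)u+(y-Bz)v,
\end{align*}
and we put $\EE_{A,B}=\FF_{A,B}(1)$.
\end{defi}

\begin{prop}\label{construction}
If $AB-BA$ is invertible, then $\varphi_{A,B}$ is surjective and $\EE_{A,B}$ is an Ulrich bundle of rank $r$ with $c_1=rH$.
\end{prop}

\begin{proof}
Write $\varphi=\varphi_{A,B}$ and $\FF=\FF_{A,B}$. We claim that $\varphi$ is injective on global sections. Let $u,v$ be vectors of linear forms with $\varphi(u,v)=0$. Then $xu+yv\equiv0$ modulo $z$, so $u\equiv yw$ and $v\equiv-xw$ for some $w\in V$. We may therefore write
$$u=(y-Bz)w+zu',\qquad v=-(x-Az)w+zv'$$
with $u',v'\in V$, and then
$$\varphi(u,v)=z^2(AB-BA)w+z(x-Az)u'+z(y-Bz)v' .$$
The coefficients of $xz$ and $yz$ give $u'=v'=0$, and then the coefficient of $z^2$ gives $w=0$. This proves the claim.

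Both spaces of sections have dimension $6r$, so $H^0(\varphi)$ is bijective. Since $\OO_X(2\Gamma)$ is globally generated, we obtain an exact sequence of vector bundles
\begin{equation}\label{kernel}
0\lra\FF\lra(V\oplus V)\otimes\OO_X(\Gamma)\stackrel{\varphi}{\lra}V\otimes\OO_X(2\Gamma)\lra0 .
\end{equation}
Thus $\FF$ has rank $r$ and $c_1(\FF)=0$. It is acyclic, because $H^0(\varphi)$ is bijective and the other two terms have no higher cohomology. The dual sequence presents $\FF^\vee$ as the quotient of $\OO_X(-\Gamma)^{2r}$ by $\OO_X(-2\Gamma)^r$, so $\FF^\vee$ is acyclic. By Serre duality so is $\FF(-1)$, and Lemma \ref{dictionary} applies.
\end{proof}

The matrices can be read off from the bundle.

\begin{lema}\label{module}
Suppose that $AB-BA$ is invertible and let $\FF=\FF_{A,B}$.
\begin{itemize}
\item[a)] $\FF|_\Gamma$ is trivial.
\item[b)] The spaces $H^1(\FF(-2\Gamma))$ and $H^1(\FF(-\Gamma))$ can be identified with $V$ in such a way that multiplication by $x$, $y$, $z$ from the first to the second becomes $A$, $B$, $\mathrm{Id}$ respectively.
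\end{itemize}
\end{lema}

\begin{proof}
a) On $\Gamma$ the map $\varphi$ is $(u,v)\mapsto xu+yv$, and $w\mapsto(yw,-xw)$ identifies $V\otimes\OO_\Gamma$ with its kernel.

b) Twisting \eqref{kernel} by $-2\Gamma$ and by $-\Gamma$, we get connecting isomorphisms
$$V\cong H^1(\FF(-2\Gamma)),\qquad
\frac{xV\oplus yV\oplus zV}{(x-Az)V+(y-Bz)V}\cong H^1(\FF(-\Gamma)),$$
which commute with multiplication by linear forms. The summand $zV$ maps isomorphically onto the quotient, and in the quotient $xw=zAw$ and $yw=zBw$ for all $w\in V$.
\end{proof}

\section{Stability of the bundles}

\begin{teo}\label{criterion}
Suppose that $AB-BA$ is invertible, that no subspace of $V$ other than $0$ and $V$ is invariant under both $A$ and $B$, and that $\FF_{A,B}|_{\Gamma'}$ is trivial. Then $\EE_{A,B}$ is $\mu$-stable.
\end{teo}

\begin{proof}
If not, $\FF=\FF_{A,B}$ sits in a sequence $0\to\FF'\to\FF\to\FF''\to0$ as in \eqref{destab}. Let $s=\rg\FF'$, so that $0<s<r$. Since $\FF''$ is torsion-free, the sequence stays exact on $\Gamma$ and on $\Gamma'$. On both curves $\FF$ is trivial, so by Lemma \ref{trivial} the bundle $\FF'$ has degree $\leq0$ on each. By \eqref{cubics} these two degrees add up to $2\deg\FF'=0$. Hence both are zero, and $\FF'|_\Gamma\cong\OO_\Gamma^s$ by the same lemma.

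Put $W_m=H^1(\FF'(-m\Gamma))$ for $m=1,2$. We have $H^0(\FF''(-m\Gamma))\subset H^0(\FF'')=0$, so $W_m$ is a subspace of $H^1(\FF(-m\Gamma))=V$. Multiplication by $x$, $y$ or $z$ sends $W_2$ into $W_1$. Now consider
$$0\lra\FF'(-\Gamma)\stackrel{z}{\lra}\FF'\lra\OO_\Gamma^s\lra0 .$$
As $\FF'$ is acyclic, $\dim W_1=s$. After a twist by $-\Gamma$ the last term becomes $\OO_{\PP^1}(-1)^s$, which is acyclic, so $z:W_2\to W_1$ is bijective. By Lemma \ref{module} b), this means that $W_2=W_1$ is a subspace of $V$ of dimension $s$, invariant under $A$ and $B$. This contradicts the hypothesis.
\end{proof}

It remains to find matrices that satisfy the three conditions.

\begin{teo}\label{explicit}
Let $r\geq2$, let $(v_i)_{i\in\ZZ/r}$ be a basis of $V$, and let $(a_i)_{i\in\ZZ/r}$ be distinct elements of $k$. Define
$$Av_i=a_iv_i,\qquad Bv_i=v_{i+1}.$$
Then for all $t\in k^*$, with at most $10r$ exceptions, $\EE_{tA,tB}$ is a $\mu$-stable Ulrich bundle of rank $r$ with $c_1=rH$ and $c_2=\frac12(3r^2-r)$.
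\end{teo}

\begin{proof}
We have $(AB-BA)v_i=(a_{i+1}-a_i)v_{i+1}$, so the commutator is invertible. A subspace invariant under $A$ is spanned by some of the $v_i$, and if it is also invariant under $B$, it is $0$ or $V$. Both properties pass to the pair $(tA,tB)$ for $t\neq0$. In view of \ref{chern}, \ref{construction} and \ref{criterion}, we only have to make $\FF_{tA,tB}$ trivial on $\Gamma'$.

Its restriction to $\Gamma'\cong\PP^1$ has degree 0, so it is trivial as soon as its twist by $\OO_{\PP^1}(-1)$ has no sections. On $\Gamma'$ the sections $x,y,z$ become binary forms of degree 5. By \eqref{kernel}, what we need is the injectivity of
\begin{align*}
(V\oplus V)\otimes H^0(\OO_{\PP^1}(4))&\lra V\otimes H^0(\OO_{\PP^1}(9)),\\
(u,v)&\longmapsto(x-tAz)u+(y-tBz)v .
\end{align*}
Both spaces have dimension $10r$, and the determinant of this map is a polynomial in $t$ of degree at most $10r$. It does not vanish at $t=0$: the quintics $x$ and $y$ are coprime, so $xu+yv=0$ has no nonzero solution in quartics. It therefore has at most $10r$ roots.
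\end{proof}

\section{The moduli space}

Fix $r\geq2$, $c_1=rH$ and $c_2=\frac12(3r^2-r)$, and let $M^s_X(r;c_1,c_2)$ be the coarse moduli space of stable bundles with these invariants. We use three general facts.
\begin{enumerate}
\item[(M1)] If $\EE$ is stable and $\Ext^2(\EE,\EE)=0$, the moduli space is smooth at $[\EE]$, of dimension $\dim\Ext^1(\EE,\EE)$ (\cite[\S6]{Mar}, \cite[4.5.2]{HL}).
\item[(M2)] The Hilbert scheme of subschemes of a given finite length of a nonsingular irreducible projective surface is an irreducible projective variety \cite{Fog}.
\item[(M3)] Let $Y$ be an affine variety, let $\mathcal A$ and $\mathcal B$ be coherent sheaves on $X\times Y$ flat over $Y$, and let $p\in Y$ be a closed point with $\Ext^2(\mathcal A_p,\mathcal B_p)=0$. Then $\Ext^1(\mathcal A,\mathcal B)\to\Ext^1(\mathcal A_p,\mathcal B_p)$ is surjective. This is a case of base change for $\Ext$ \cite[\S1]{Lange}.
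\end{enumerate}

The following lemma serves only for irreducibility. Its proof is adapted from \cite[3.1]{CH2}.

\begin{lema}\label{connected}
Any two orientable Ulrich bundles $\EE_0$, $\EE_1$ of rank $r$ belong to one flat family of coherent sheaves on $X$ with irreducible base.
\end{lema}

\begin{proof}
The bundle $\EE_i$ is globally generated, and the $r\times(r-1)$ matrices of non-maximal rank have codimension 2. Hence $r-1$ general sections of $\EE_i$ are independent outside a finite set. The quotient by these sections is invertible off that set and has local projective dimension $\leq1$, so it is torsion-free. This gives an extension
$$0\lra\OO_X^{r-1}\lra\EE_i\lra\JJ_{Z_i}(r)\lra0,$$
where $Z_i$ is a finite subscheme of length $c_2$. Since $H^0(\EE_i(-1))=0$ and $H^1(\OO_X(-1))=0$, we have $H^0(\JJ_{Z_i}(r-1))=0$. By Serre duality, $\Ext^2(\JJ_{Z_i}(r),\OO_X)=0$.

By (M2) there is an irreducible affine open subset $Y$ of the Hilbert scheme containing $Z_0$ and $Z_1$. Let $\JJ$ be the universal ideal sheaf on $X\times Y$. By (M3) the two extensions lift to classes $\xi_0,\xi_1\in\Ext^1(\JJ(r),\OO_{X\times Y}^{r-1})$. If $\lambda$ is the coordinate on $\mathbb A^1$, the class $(1-\lambda)\xi_0+\lambda\xi_1$ defines an extension on $X\times Y\times\mathbb A^1$. Its middle term is flat over $Y\times\mathbb A^1$, with fibre $\EE_0$ at $(Z_0,0)$ and fibre $\EE_1$ at $(Z_1,1)$.
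\end{proof}

We can now complete the proof of the theorem of Casanellas and Hartshorne.

\begin{teo}\label{mainteo}
Let $X\subset\PP^3$ be a nonsingular cubic surface over an algebraically closed field, and let $r\geq2$. Every orientable Ulrich bundle of rank $r$ on $X$ has $c_1=rH$ and $c_2=\frac12(3r^2-r)$, is $\mu$-semistable, and is $\mu$-stable if and only if it is stable. The stable ones form a nonempty, smooth, irreducible open subset $U$ of $M^s_X(r;c_1,c_2)$ of dimension $r^2+1$. In particular the closure of $U$ is an irreducible component of that dimension.
\end{teo}

\begin{proof}
The assertions about a single bundle are \ref{chern} and \ref{semistable}. The set $U$ is nonempty by Theorem \ref{explicit}, as $k$ is infinite. It is open because condition (iii) of Lemma \ref{dictionary} is open in flat families, by semicontinuity.

Let $[\EE]\in U$. Stability gives $\Hom(\EE,\EE)=k$, and $\Ext^2(\EE,\EE)$ is dual to $\Hom(\EE,\EE(-1))$, which vanishes by $\mu$-semistability. Since $\EE(-1)$ has Chern classes $0$ and $r$, the bundle $\EE\otimes\EE^\vee$ has Chern classes $0$ and $2r^2$. Riemann--Roch gives $\chi(\EE\otimes\EE^\vee)=r^2-2r^2$, so $\dim\Ext^1(\EE,\EE)=r^2+1$. By (M1), $U$ is smooth of dimension $r^2+1$.

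Finally, take two points of $U$ and a family through them as in Lemma \ref{connected}. The locus of the base where the fibre is a stable Ulrich bundle is open, hence irreducible, and its image in $U$ contains both points. So $U$ is connected. Being smooth, it is irreducible.
\end{proof}

The construction of section 3 accounts for almost all of $U$.

\begin{cor}
A general bundle in $U$ is isomorphic to $\EE_{A,B}$ for a pair $(A,B)$ with invertible commutator, and this pair is unique up to simultaneous conjugation.
\end{cor}

\begin{proof}
The pairs with invertible commutator for which $\EE_{A,B}$ is stable form an open subset $P$ of $(\End V)^2$, nonempty by \ref{explicit}, and \eqref{kernel} defines a morphism $P\to U$. By Lemma \ref{module} b), two pairs with isomorphic bundles are conjugate. So the fibres have dimension at most $r^2-1$, and the image has dimension at least $2r^2-(r^2-1)=\dim U$. The image is constructible and $U$ is irreducible, so it contains a dense open subset of $U$.
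\end{proof}

\end{document}
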